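# Rank-0 SCFTs and unitary TQFTs from all punctured lens spaces of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dimofte–Gaiotto–Gukov theory of the layered triangulation of the punctured lens space $L(p,q)$ for every odd $p\ge5$ and every $q$. For $q\equiv\pm1$ its superconformal index is exactly $1$. For all other $q$ the index contains the extra supercurrent terms of $\mathcal N=4$ supersymmetry and is exactly $1$ at both topological twists. The Bethe vacua are the energy levels of a finite hopping chain, from which we derive the predicted Galois conjugates of the $M(2,p)$ modular data and the three-sphere free energy. The theory is mirror to its parity conjugate if and only if $q^2\equiv-1 \pmod p$, which is the criterion conjectured by S. Kim. We also find a second self-mirror family, $q^2\equiv+1$, whose lens spaces are not amphichiral.

## 1 Introduction

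A rank-0 SCFT is a 3d $\mathcal N=4$ fixed point whose Higgs and Coulomb branches are points [1]. Its topological twists are non-unitary TQFTs [2]. Many such fixed points are reached from $\mathcal N=2$ abelian gauge theories, such as the Gang–Kim–Stubbs (GKS) family [3]. The evidence usually comes from three computations, done one example at a time: the three-sphere free energy, the first terms of the index, and the Bethe vacua.

Closset, Keyes and Kim [4] associated the lens space $L(2n+3,2k)$ with the twisted reduction of the $(A_1,A_{2n})$ theory. They predicted its modular data and tested the prediction in examples. Kim [5] then applied the Dimofte–Gaiotto–Gukov (DGG) construction [6] to much smaller triangulations. That paper derives the GKS theory from $L(p,2)$, proposes that $L(p,\pm1)$ gives a unitary TQFT, and conjectures that the self-mirror cases are those with $q^2\equiv-1$. The conjecture is checked there for five lens spaces, to finite order in the index.

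Here we carry out all three computations for the whole family. Let $p\ge5$ be odd, let $0<q<p$ be coprime to $p$, and let $0<\bar q<p$ be the inverse of $q$. Congruences are modulo $p$. Write $T[p,q]$ for the DGG theory of the triangulation of section 1.1, and $R_\nu=R_0+\nu A$ for its trial R-charge. The A- and B-twists correspond to $\nu=-1$ and $\nu=1$.

**Theorem.**

1. $T[p,q]$ is a $U(1)^N$ theory with $N$ chirals, where $N+3$ is the sum of the partial quotients of $p/q$. Its superpotential leaves one flavor symmetry $U(1)_A$ if $q\not\equiv\pm1$, and none otherwise.

2. If $q\equiv\pm1$, the superconformal index is $\mathcal I=1$. Otherwise, with $t_\pm=-\mathfrak q^{1/2}\eta^{\pm1}$ and $\eta$ the fugacity of $A$,
$$\mathcal I\in 1-t_+t_-(1-t_+-t_-)+t_+^2t_-^2\,\mathbb Z[[t_+,t_-]],\qquad \mathcal I|_{t_+=1}=\mathcal I|_{t_-=1}=1. \tag{1.1}$$
In particular $\mathcal I=1-\mathfrak q-(\eta+\eta^{-1})\mathfrak q^{3/2}+O(\mathfrak q^2)$.

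3. If $q\not\equiv\pm1$, there are exactly $(p-1)/2$ Bethe vacua at generic axial mass. As the mass is turned off, their handle-gluing and fibering operators for $\nu=0,\pm1$ tend to
$$\mathcal H_j^{-1}=\frac4p\,\sin^{1-\nu}\!\Big(\frac{2\pi j}p\Big)\sin^{1+\nu}\!\Big(\frac{2\pi\bar qj}p\Big),\qquad \mathcal F_j=e^{-2\pi i\bar qj^2/p},\qquad 1\le j\le\tfrac{p-1}2, \tag{1.2}$$
up to phases independent of $j$. The same formula holds for $q\equiv\pm1$, where for composite $p$ some vacua are defined by the limit in section 2.3.

4. If $q\not\equiv\pm1$, then $|Z_{S^3}(\nu)|$ is stationary at $\nu=0$, with value $\frac2{\sqrt p}\sin\frac\pi p$.

5. If $q\not\equiv\pm1$, the mirror of $T[p,q]$, obtained by $A\to-A$, is $T[p,\bar q]$. It is equivalent to $T[p,q]$ if and only if $q^2\equiv1$. It is equivalent to the parity conjugate of $T[p,q]$ if and only if $q^2\equiv-1$.

Our physical inputs are the localization formulas and the independence of the DGG theory from the polarization. The theorem establishes the standard criteria for a flow to a rank-0 SCFT or a unitary TQFT. It does not construct the flow, and we do not show that the stationary point in part 4 is a maximum of the free energy.

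Several earlier results are close to ours. Chains of $T[SU(2)]$ theories give non-abelian rank-0 theories labeled by $(p,q)$ [8]. Jeong and Lee [9] found data of the form (1.2) for their A-twist, under a genericity assumption; we use no duality with those theories. The special role of $q\equiv\pm1$ was observed for Seifert manifolds in [10]. The vacua of the GKS theories were counted for all ranks in [11]. Our proof of $\mathcal I=1$ adapts the Gang–Yonekura filling formula [12], proved for cusped manifolds by Celoria, Hodgson and Rubinstein [13]. Our solution of the Bethe equations deforms the Ptolemy equations of layered solid tori [14], using the transfer matrices of quasiperiodic chains [15].

### 1.1 Layered triangulation of $L(p,q)$

Start from $(l_0,r_0)=(\frac01,\frac11)$, and let $v_i$ be the mediant of $l_i$ and $r_i$. Step $i$ replaces one endpoint by $v_{i-1}$, so that the interval still contains $q/p$. We write $o_i$ for the endpoint that is kept, $u_i$ for the one that is dropped, and $\sigma_i\in\{L,R\}$ for the side of $o_i$. The process stops at $v_{N+1}=q/p$. We abbreviate the last triple $(l_{N+1},r_{N+1},u_{N+1})$ to $(l,r,u)$. Its denominators $\bar q$, $p-\bar q$ and $|p-2\bar q|$ are coprime to $p$.

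The slopes $\{l_i,v_i,r_i\}$ triangulate a once-punctured torus. For $1\le i\le N$, step $i$ flips $u_i$ to $v_i$ and defines a tetrahedron $\Delta_i$. It has shape $z_i$ on $u_i$ and $v_i$, shape $z_i'=1/(1-z_i)$ on two copies of $l_i$, and shape $z_i''=1-1/z_i$ on two copies of $r_i$. Folding the first and last tori gives the punctured lens space [16]. For $q=2$ these conventions reproduce the GKS gluing equations of [5].

The folds create two *core edges*,
$$e_-=\{l_0\sim r_0\},\qquad e_+=\{l\sim r\}.$$
There are $N+1$ edges in all. The cores coincide exactly when $q\equiv\pm1$, that is, when only one letter occurs in $\sigma_1\cdots\sigma_{N+1}$. We write $C_e$ for the sum of the logarithmic shapes around an edge $e$.

### 1.2 Tetrahedron index

We use the symmetric form $J(a,b,c)$ of the tetrahedron index [7, 17], and put $J(a,b)=J(a,b,0)$. It is invariant under permutations. Adding $1$ to all three arguments divides it by $-\mathfrak q^{1/2}$. For $a,b\ge0$,
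$$J(a,b)=\mathfrak q^{ab/2}\sum_{n\ge0}\frac{(-1)^n\mathfrak q^{n(n+1)/2+nb}}{(\mathfrak q)_n(\mathfrak q)_{n+a}}. \tag{1.3}$$
Hence for $a\le b\le c$ its degree in $\mathfrak q^{1/2}$ is
$$\deg J(a,b,c)=-a+(b-a)(c-a). \tag{1.4}$$
It satisfies the linear, quadratic and pentagon identities [7, 17, 18]:
$$\mathfrak q^{a/2}J(a,b+1)=J(a,b)-\mathfrak q^{b/2}J(a-1,b), \tag{1.5}$$
$$\sum_n\mathfrak q^nJ(n,a,b)J(n+c,a,b)=\delta_{c,0}, \tag{1.6}$$
$$\sum_n\mathfrak q^nJ(n+a_1,b_2,b_3)J(n+a_2,b_3,b_1)J(n+a_3,b_1,b_2)=J(a_1,a_2,a_3)J(a_1+b_1,a_2+b_2,a_3+b_3). \tag{1.7}$$

**Convergence.** We need a variant of the criterion of [18]. Consider a lattice sum of terms $\mathfrak q^{\lambda(y)}\prod_iJ(\ell_i(y)+\text{const})$, with $\lambda$ and $\ell_i$ linear. Call $2\lambda(y)-\sum_i\min\ell_i(y)$ the *cost* of a real vector $y$. Call $y$ *admissible* if each triple $\ell_i(y)$ attains its minimum at least twice.

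*If every nonzero admissible vector has positive cost, then the degrees of the terms tend to infinity, and the sum may be rearranged freely.*

To see this, let $\rho_i$ be the middle entry of $\ell_i$ minus the smallest. By compactness, $\text{cost}+M\sum\rho_i$ is positive on the unit sphere for large $M$. By (1.4) and $\rho^2\ge M\rho-M^2/4$, this homogeneous function bounds the degree from below up to a constant.

## 2 DGG theory of the punctured lens space $L(p,q)$

### 2.1 The gauge theory

Let $\Lambda$ be the lattice of integer edge weights $w$ modulo constants, and write $w_\pm=w_{e_\pm}$. Set
$$(d_i,d_i',d_i'')=(w_{u_i}+w_{v_i},\,2w_{l_i},\,2w_{r_i}).$$
As position variable of $\Delta_i$ we take $\log z_i'$ if $r_i$ has odd denominator, and $\log z_i''$ otherwise. In these two cases, respectively, define
$$(\mathfrak m_i,\mathfrak e_i,\mathfrak g_i)=(d_i-d_i'',\ d_i'-d_i'',\ d_i')\quad\text{or}\quad(d_i'-d_i,\ d_i''-d_i,\ d_i''). \tag{2.1}$$
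The vectors $\mathfrak m$ and $\mathfrak e$ are the two Neumann–Zagier matrices contracted with $w$.

**Unimodularity.** *The map $w\mapsto\mathfrak m$ is an isomorphism $\Lambda\to\mathbb Z^N$.*

Normalize $w_-=0$. In both cases $\pm\mathfrak m_i=w_{u_i}+w_{v_i}-2w_s$, where $s\in\{l_i,r_i\}$ has odd denominator. So $\mathfrak m$ and $w_{1/2}$ determine $w_{v_1},\dots,w_{v_N}$ in turn. The denominators of $u_i$ and $v_i$ have the same parity. Raising $w_{1/2}$ by one therefore fixes every weight of odd denominator and changes every other weight by $\pm1$. Since $p$ is odd, exactly one of $l,r$ has even denominator. Thus exactly one integer $w_{1/2}$ gives $w_l=w_r$, as claimed.

**The superpotential.** An edge other than $e_\pm$ consists of one slope, so it meets each tetrahedron in at most one type of shape. It is therefore easy in the sense of [6]. The cores are not easy: $e_-$ contains $u_1$ and $o_1$, and $e_+$ contains $v_N$ and one of $l_N,r_N$.

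The DGG rules, in the form given in [5], now yield a $U(1)^N_K$ theory with one chiral of unit charge for each factor:
$$\mathfrak e=K\mathfrak m,\qquad W=\sum_{e\ne e_\pm}\Big(\prod_i\phi_i^{\mathfrak g_i(1_e)}\Big)V_{-\mathfrak m(1_e)},\qquad A=w_+-w_-. \tag{2.2}$$
Here $1_e$ is the unit weight on $e$. Up to scale, $A$ is the only linear function of the flux that vanishes on all terms of $W$, and it is zero when $e_+=e_-$. This proves part 1.

An R-charge is an assignment of dihedral angles with total $2\pi$ on each easy edge. For $e_+\neq e_-$, we define $R_\nu$ by giving $e_\pm$ the total angle $\pi(1\pm\nu)$, in the spirit of the conical singularities of [4]. Putting the angle $\pi$ of each $\Delta_i$ on $v_{i-1}$ realizes $\nu=1$. By unimodularity, every integer $\nu$ is realized by integer multiples of $\pi$.

**Two relabelings.** The map $s\mapsto1-s$ sends the triangulation for $q$ to the one for $p-q$. It exchanges $z'$ with $z''$ and preserves each core. Thus $T[p,p-q]$ is the parity conjugate of $T[p,q]$.

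The map
$$s\mapsto\frac{\bar q}p+\frac1{p(ps-q)} \tag{2.3}$$
belongs to $PGL(2,\mathbb Z)$. It sends $q/p\mapsto\infty$ and $\infty\mapsto\bar q/p$, and it takes slopes below $q/p$ to slopes below $\bar q/p$. It therefore identifies $\Delta_i$ for $q$ with $\Delta_{N+1-i}$ for $\bar q$, preserving all three shapes and exchanging the cores. Thus $T[p,\bar q]$ is $T[p,q]$ with $A\to-A$.

### 2.2 Superconformal index

The sum over fluxes is
$$\mathcal I=\sum_{w\in\Lambda}t_+^{w_+}t_-^{w_-}\,\mathfrak q^{\sum_{e\neq e_\pm}w_e}\prod_{i=1}^NJ(d_i,d_i',d_i''),$$
where the first two factors are omitted if $q\equiv\pm1$. The slopes $v_0,\dots,v_{N-1}$ represent each edge other than $e_-$ exactly once. Absorbing $\mathfrak q^{w_{v_{i-1}}}$ into the $i$-th factor gives, in all cases,
$$\mathcal I=\sum_{w\in\Lambda}t_-^{\,w_--w_+}\prod_{i=1}^NJ(\alpha_i,2g_i),\qquad \alpha_i=d_i-2w_{v_{i-1}},\quad g_i=w_{o_i}-w_{v_{i-1}}. \tag{2.4}$$

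**A sum over walks.** Define the state $S_i=(w_{l_i}-w_{v_i},\,w_{r_i}-w_{v_i})$. The entry of $S_{i-1}$ on side $\sigma_i$ is $g_i$; call the other entry $h_i$. Then
$$S_i=\begin{cases}g_i+h_i-\alpha_i&\text{on side }\sigma_i,\\ h_i-\alpha_i&\text{on the other side.}\end{cases} \tag{2.5}$$
The folds impose $S_0=(g_1,g_1)$ and $g_{N+1}=0$. Also $w_--w_+=g_1+\sum_{i\le N}(h_i-\alpha_i)$.

Every factor $J(\alpha_i,2g_i)$ has nonnegative cost and is a power series in $\mathfrak q$. Call step $i$ *free* if $\min(\alpha_i,g_i)=0$. This is equivalent to the factor having degree zero, and also to its being admissible with zero cost. The following holds for real weights.

> (F) If the first $n$ steps are free and an entry of $S_n$ vanishes, then all weights up to $v_n$ are equal.

Indeed, a free step from a state with two positive entries has $\alpha_i=0$, and leads to another such state. From $(0,0)$ a free step leads to $(-\alpha_i,-\alpha_i)$. No free step leaves a state with two negative entries. So all the states must be $(0,0)$.

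By (F), the sum (2.4) converges at fixed $t_-$, and only $w=0$ contributes at order $\mathfrak q^0$.

**First order.** Let $q\not\equiv\pm1$. The term $w=0$ gives $1-N\mathfrak q+\cdots$. Any other term of order $\mathfrak q$ has exactly one step $i$ that is not free, and $S_i$ cannot have two positive entries. By (1.3) and (1.4) there are three possibilities for $(\alpha_i,g_i)$.

- $(-1,0)$, with factor $-\mathfrak q$. Then $S_{i-1}=(0,0)$ and $S_i=(1,1)$, which is excluded.
- $(1,1)$, with factor $\mathfrak q$. Then $h_i>0$, and $S_i$ has entries $h_i$ and $h_i-1$, so $h_i=1$. A positive state reached by free steps has unequal entries, so $i=1$. The state $S_1$ has entries $\{0,1\}$, with $0$ on the side opposite to $\sigma_1$.
- $(-2,-1)$, with factor $\mathfrak q$. Then $S_{i-1}=(-1,-1)$, which is reached in one way for each $i$. The state $S_i$ has entries $\{0,1\}$, with $0$ on side $\sigma_i$.

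A state with entries $\{0,1\}$ is unchanged by free steps on the side of the $1$. At the first letter on the side of the $0$, either the word ends and $g_{N+1}=0$ holds, or the state becomes $(1-\alpha,1-\alpha)$. In the latter case only $\alpha=1$ can be completed. So there is one completion if a later letter lies on the side of the $0$, and none otherwise.

Both letters occur in the word. The second possibility therefore contributes once, with $w_--w_+=1$. The third contributes once for each letter that recurs later, that is $N-1$ times, with $w_-=w_+$. Hence
$$\mathcal I=1+(t_--1)\,\mathfrak q+O(\mathfrak q^2)\qquad\text{at fixed }t_-.$$
By (2.3), the same holds with $t_+$ in place of $t_-$. Since $\mathfrak q=t_+t_-$, this is the first half of (1.1).

**A conserved quantity.** Now set $t_-=1$ and allow any $q$. We regard a slope $n/m$ as the vector $(n,m)$. For a homomorphism $\gamma:\mathbb Z^2\to\mathbb Z$, define
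$$\Phi_i^\gamma=\prod_\pm J\big(w_{l_i}\pm\gamma(r_i),\ w_{r_i}\mp\gamma(l_i),\ w_{v_i}\big).$$
Up to normalization, this is the index of the standard cusp of [13]. In (1.7), take $(a_1,a_2,a_3)=(c,a-\mu,b-\mu')$ and $(b_1,b_2,b_3)=(a+b-\mu-\mu',2b,2a)$. After shifting arguments we get
$$\sum_n\mathfrak q^nJ(n+c,2a,2b)\prod_\pm J(a\pm\mu,b\mp\mu',n)=\prod_\pm J(a\pm\mu,b\pm\mu',c). \tag{2.6}$$
Put $(a,b,c)=(w_{l_i},w_{r_i},w_{u_i})$ and $(\mu,\mu')=(\gamma(r_i),\gamma(l_i))$. Since $u_i=\pm(r_i-l_i)$, opposite shifts of the two factors turn the right side into $\Phi^\gamma_{i-1}$.

With $w_{0/1}=w_{1/1}=0$, consider
$$Q_n(\gamma)=\sum_{w_{v_0},\dots,w_{v_n}}\mathfrak q^{w_{v_0}+\dots+w_{v_n}}\,\Phi_n^\gamma\prod_{i=1}^nJ(d_i,d_i',d_i'').$$
Up to constant shifts of arguments, its summand is $J(S_n)^2\prod_iJ(\alpha_i,2g_i)$, so it converges by (F). Summing over $w_{v_n}$ with (2.6) gives $Q_n=Q_{n-1}$, and (1.6) evaluates $Q_0$. Therefore
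$$Q_N(\gamma)=\delta_{\gamma(1,0),\,0}. \tag{2.7}$$

**The last fold.** Write $\Phi(\mu,\mu')=\prod_\pm J(w_l\pm\mu,w_r\pm\mu',w_u)$. This equals $\Phi_N^\gamma$ for $(\gamma(r),\gamma(l))=(\mu,\mu')$. We claim that
$$\sum_m\big[\mathfrak q^{-m}\Phi(m,-m)-\Phi(m,1-m)\big]=\mathfrak q^{-w_l}\delta_{w_l,w_r}. \tag{2.8}$$
This is the filling formula of [12, 13] for a single fold, and it has a short direct proof.

Shift the weights to $(w_l,w_r,w_u)=(0,b,c)$. By (2.6), the bracket in (2.8) equals
$$\sum_n\mathfrak q^nJ(n+c,2b)\big[\mathfrak q^{-m}J(n-m,b)J(n+m,b)-J(n-m,b-1)J(n+m,b+1)\big].$$
Apply (1.5) to $J(n-m,b)$ and to $J(n+m,b+1)$, lowering their second arguments. The result is $\Theta_m-\Theta_{m+1}$, where
$$\Theta_m=\sum_n\mathfrak q^{(n+b)/2}J(n,b-1)\,J(n+m+c,2b)\,J(n+2m-1,b).$$
The last two factors have nonnegative degree, and the sum converges without them. So limits in $m$ may be taken termwise. By (1.3) and (1.4), $J(n,b)$ tends to $0$ as $n\to-\infty$ and to $\delta_{b,0}$ as $n\to+\infty$. Thus $\Theta_{-\infty}=0$. Using $J(n,-1)=-\mathfrak q^{1/2}J(n+1,1)$ and (1.5),
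$$\Theta_{+\infty}=\delta_{b,0}\sum_n\mathfrak q^{n/2}J(n,-1)=\delta_{b,0}\sum_n\big[J(n,0)-J(n+1,0)\big]=-\delta_{b,0}.$$
This proves (2.8).

We use (2.8) to impose $w_l=w_r$ in (2.4). To exchange the sums over $w$ and $m$, we apply the convergence criterion. Admissible vectors with $m=0$ are treated as for $Q_N$. If $m\ne0$, admissibility of both triples $(w_l\pm m,w_r\mp m,w_u)$ forces $w_l=w_r=w_u+|m|$. Then $\mathfrak q^{w_{v_N}}\Phi$ has cost $2|m|$, which compensates for $\mathfrak q^{-m}$. Moreover $g_{N+1}=0$ and $w$ is not constant, so the other factors have positive cost by (F). Hence
$$\mathcal I|_{t_-=1}=\sum_{\gamma(q,p)=0}\mathfrak q^{-\gamma(r)}Q_N(\gamma)-\sum_{\gamma(q,p)=1}Q_N(\gamma).$$
If $\gamma(1,0)=0$, then $\gamma(q,p)=p\,\gamma(0,1)$. By (2.7) only $\gamma=0$ contributes, and $\mathcal I|_{t_-=1}=1$.

For $q\equiv\pm1$ the sum (2.4) does not involve $t_-$, so $\mathcal I=1$. Otherwise (2.3) also gives $\mathcal I|_{t_+=1}=1$. This proves part 2.

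### 2.3 Bethe vacua and modular data

The gauge fugacity $y_i=e^{2\pi ix_i}$ is $1/z_i'$ or $1/z_i''$, according to the polarization. The flux operators are $\Pi_i=(-1)^{K_{ii}}(1-y_i)^{-1}\prod_jy_j^{K_{ij}}$ [19]. The level $K_{ii}$ is even in the first case of (2.1) and odd in the second. Together with $z_iz_i'z_i''=-1$, this gives
$$\prod_i\Pi_i^{\mathfrak m_i(w)}=\exp\Big(-\sum_ew_eC_e\Big). \tag{2.9}$$
The Bethe equations with axial fugacity $\xi$ are therefore $e^{C_e}=1$ on easy edges and $e^{C_{e_\mp}}=\xi^{\pm1}$. For $q\equiv\pm1$ we set $\xi=1$.

**Ptolemy variables.** Write $\xi=\kappa^2$ with $\kappa=a/b$, and let
$$U_0=\begin{pmatrix}1/a&-a\\1/a&0\end{pmatrix},\qquad V_0=\begin{pmatrix}1/b&-b\\1/b&0\end{pmatrix},\qquad \mathbf e=\begin{pmatrix}0\\1\end{pmatrix}.$$
A step $L$ replaces $(U,V)$ by $(U,UV)$, and a step $R$ replaces it by $(VU,V)$. The relation
$$VU\mathbf e=\xi\,UV\mathbf e \tag{2.10}$$
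holds initially and is preserved by both steps. Writing $[\cdot,\cdot]$ for the determinant, we may thus define consistently
$$c_{l_i}=\kappa^{-1}[\mathbf e,U_i\mathbf e],\qquad c_{r_i}=\kappa[\mathbf e,V_i\mathbf e],\qquad c_{v_i}=\kappa[\mathbf e,U_iV_i\mathbf e].$$
In particular $(c_{0/1},c_{1/2},c_{1/1})=(b,1,a)$.

The Plücker relation and (2.10) give $[\mathbf e,UV\mathbf e][U\mathbf e,V\mathbf e]=[\mathbf e,V\mathbf e]^2-\xi^{-1}[\mathbf e,U\mathbf e]^2$. Here $[U_i\mathbf e,V_i\mathbf e]$ is $\kappa^{-1}c_{u_i}$ after a step $L$ and $-\kappa c_{u_i}$ after a step $R$. Put $\varepsilon_i=1$ or $-\xi$ accordingly. For $1\le i\le N+1$, we define $z_i$ by the first equation below and obtain the second:
$$z_i=\xi\,\frac{c_{l_i}^2}{c_{r_i}^2},\qquad 1-z_i=\varepsilon_i\frac{c_{u_i}c_{v_i}}{c_{r_i}^2}. \tag{2.11}$$

We attach the auxiliary shape $\epsilon:=z_{N+1}$ to the slope $u$. For each dropped slope $s$, let $P_s$ be the product of the shapes at $s$. Suppose that $s=v_j$ becomes a left endpoint. Let $n_0,\dots,n_{d+1}$ be the values of $c$ on its successive neighbors along the path. Then
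$$P_s=\xi\frac{n_0^2}{n_1^2}\cdot\Big(\frac{-1}\xi\prod_{t=1}^d\frac{n_t^2}{n_{t-1}n_{t+1}}\Big)^2\cdot\xi\frac{n_{d+1}^2}{n_d^2}=1.$$
For $j=0$ the first factor is $1$, as it should be. The same telescoping gives $P_s=1$ for right endpoints, and $P_{0/1}=b^{-2}$, $P_{1/1}=a^2$.

Conversely, $P_{u_i}$ is $z_i$ times shapes of earlier tetrahedra, so these products determine all the shapes. Hence (2.11), with nonzero $c_s$ on the edges, gives every solution of the Bethe equations. The one remaining condition is $\epsilon=1$, that is, $c_{q/p}=0$.

**A hopping chain.** The pairs $(U_i,V_i)$ are the standard pairs of Sturmian words [20]. The word $U_{N+1}V_{N+1}$ is a palindrome of length $p-2$ followed by $U_0V_0$. Its $n$-th letter, for $n\le p-2$, is $V_0$ exactly when
$$\delta_n:=\lfloor(n+1)q/p\rfloor-\lfloor nq/p\rfloor=1.$$
The palindromes of the earlier steps are prefixes of this one.

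Let $\mathsf h$ be the symmetric tridiagonal matrix of size $p-1$ with zero diagonal and $\mathsf h_{n,n+1}=\kappa^{-\delta_n}$. Let $\chi_m$ be the characteristic polynomial of its leading $m\times m$ block. Multiplication by $U_0$ and $V_0$ is the three-term recursion for tridiagonal determinants, so along the path
$$c_{n/m}=\kappa^{n-1}a\,\chi_{m-1}(E),\qquad E=1/a. \tag{2.12}$$
All the Bethe equations reduce to
$$\det(E-\mathsf h)=0, \tag{2.13}$$
with $E$ and $-E$ giving the same shapes.

At $\kappa=1$ put $E=2\cos\theta$, so that $\chi_{m-1}=\sin m\theta/\sin\theta$. The roots are simple. Up to the sign of $E$ they are
$$\theta_j=2\pi j/p,\qquad 1\le j\le (p-1)/2.$$
Here $U_0=V_0$ has eigenvalues $e^{\pm i\theta_j}$. These are the holonomies of the nontrivial reducible flat connections, which explains the count observed in [5].

A root is a vacuum only if no $c_{v_i}$ with $i\le N$ vanishes. Appendix A shows that this holds at generic $\xi$ when $q\not\equiv\pm1$. There are then exactly $(p-1)/2$ vacua.

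**Handle-gluing operator.** For integer angles $\pi(f_i,f_i',f_i'')$, the handle-gluing operator is the one-loop invariant [21, 22]
$$\mathcal H=\pm\det\Big(\frac{\partial C_e}{\partial\log z_i}\Big)_{e\ne e_+}\ \prod_{i=1}^N(1-z_i)^{1-f_i}z_i^{-f_i'}.$$
We write $\doteq$ for equality up to a sign and a power of $\kappa$ common to all vacua. On the branches through the $\theta_j$ we have $c_r=-\kappa c_l$.

The change of variables from $\log z_1,\dots,\log z_{N+1}$ to the $\log P_{u_i}$ is unitriangular. So the determinant is $\pm D\log\epsilon$, where $D=\frac12a\,\partial_a$ at fixed $\kappa$. By (2.11), the product is $\doteq\prod_ic_{u_i}c_{v_i}\prod_sc_s^{-f_s}$, where $\pi f_s$ is the total angle at the slope $s$. Now
$$\prod_{i=1}^Nc_{u_i}c_{v_i}=\frac{\prod_sc_s^2}{ab\,c_lc_rc_u},$$
and $f_s=2$ on easy edges. Therefore
$$\mathcal H\doteq\frac{a^{1+\nu}c_l^{1-\nu}}{c_u}\,D\log\epsilon\doteq\frac{\chi_{p-1}'(E)}{2\,\chi_{\bar q-1}(E)^{1+\nu}}. \tag{2.14}$$
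The last step uses (2.11) and (2.12) at $c_{q/p}=0$. At $\kappa=1$ we have $\chi'_{p-1}=-p/(2\sin^2\theta_j)$, which gives the first formula in (1.2).

**The case $q\equiv\pm1$.** There is now no axial mass, and a root with $\gcd(j,p)>1$ makes some shapes degenerate. We define these vacua by taking $\epsilon$ generic and letting $\epsilon\to1$. This turns on the Fayet–Iliopoulos parameter forbidden by one term of $W$.

By (2.11), the deformed solutions tend to the simple zeros of $c_{q/p}c_u$. The middle expression in (2.14) remains valid up to a power of $\epsilon^{1/2}$, and it diverges at the zeros of $c_u$. Those solutions drop out of every genus-zero Bethe sum, and we discard them. Exactly the $\theta_j$ remain. For prime $p$ no limit is needed.

**Fibering operator.** At $\xi=1$ the fibering operator is [19]
$$\mathcal F=e^{-\pi i\,x\cdot Kx}\prod_i\mathcal F^\Phi(x_i),\qquad \mathcal F^\Phi(x)=\exp\Big(\frac{\mathrm{Li}_2(e^{2\pi ix})}{2\pi i}+x\log(1-e^{2\pi ix})\Big).$$
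We have $d\log\mathcal F^\Phi=x\,d\log(1-e^{2\pi ix})$ and $d\log\mathcal F=-\sum x_i\,d\log\Pi_i$. When all $\Pi_i=1$, the value of $\mathcal F$ does not depend on the branch of $x$.

Regard $\mathcal F$ as a function on the whole family (2.11). Define $\mathbf n,\mathbf n'\in\mathbb Z^N$ by $\mathbf n\cdot\mathfrak m=w_u-w_+$ and $\mathbf n'\cdot\mathfrak m=A$. By (2.9),
$$d\log\mathcal F=-(\mathbf n\cdot x)\,d\log\epsilon-(\mathbf n'\cdot x)\,d\log\xi. \tag{2.15}$$
By (2.11), $y_i$ is $\doteq$ the monomial in the $c_s$ whose exponents are the coefficients of $\mathfrak m_i$. Hence $y^{\mathbf n}$ is $\doteq c_u/c_l$ times an integer power of $\varrho=c_r/c_l$. Likewise $y^{\mathbf n'}$ is $\doteq$ a monomial in $a,c_l,c_r$. None of these vanish at $\theta_j$. So $\mathcal F$ extends holomorphically to that point even if some shapes degenerate, and we may approach it along $\kappa=1$.

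Put $m=\bar q$, $m'=p-\bar q$ and $\theta=2\pi t$. Define $\upsilon$ by $e^{2\pi i\upsilon}=\sin((m-m')\theta)/\sin m\theta=\pm c_u/c_l$. The addition formula gives
$$1-e^{2\pi i(\upsilon\pm m't)}=\varrho\,e^{\mp i(m-m')\theta}.$$
Let $G(\upsilon,\tau)=\mathcal F^\Phi(\upsilon+\tau)\mathcal F^\Phi(\upsilon-\tau)$. Then
$$d\log G(\upsilon,m't)=2\upsilon\,d\log\varrho-4\pi i\,m'(m-m')\,t\,dt.$$
Since $\epsilon=\varrho^{-2}$, equation (2.15) integrates to
$$\mathcal F=\text{const}\cdot G(\upsilon,m't)\,e^{2\pi im'(m-m')t^2}\,\varrho^{n_1}e^{n_2(\log\varrho)^2/2\pi i}$$
for some integers $n_1,n_2$. By analytic continuation in $t$, one constant serves for all vacua.

At $t=j/p$ we have $\varrho=-1$. The last two factors are then independent of $j$, because odd squares are $1$ modulo $8$. Also $e^{2\pi i\upsilon}=2\cos2\pi\tau$, with $\tau=m't$. On the connected curve defined by this equation, $1-e^{2\pi i(\upsilon\pm\tau)}=-e^{\pm4\pi i\tau}$. There $d\log G=8\pi i\tau\,d\tau$, so $G=\text{const}\cdot e^{4\pi i\tau^2}$. Altogether
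$$\mathcal F_j=\text{const}\cdot e^{2\pi im'(m+m')j^2/p^2}=\text{const}\cdot e^{-2\pi i\bar qj^2/p}.$$
The constant is a phase. Indeed, at $j=1$ the $y_i$ are real and nondegenerate, and $2\pi\log|\mathcal F|$ is the sum of their Bloch–Wigner dilogarithms, which vanish. This proves part 3.

**The Galois orbit.** Take the A-twist with $q\equiv2k$, and label the vacua by $j\equiv\pm k(\beta+1)$ for $0\le\beta\le(p-3)/2$. Then (1.2) becomes
$$\mathcal H^{-1}=\frac4p\sin^2\frac{2\pi k(\beta+1)}p,\qquad \mathcal F^{-1}\propto e^{2\pi ikh_\beta},\qquad h_\beta=-\frac{\beta(p-2-\beta)}{2p}.$$
These are $S_{0\beta}^2$ and $T_{\beta\beta}$ of the $k$-th Galois conjugate of $M(2,p)$, as predicted in [4].

For $q\equiv-1$, put $m=p-2j$, which is odd. Then $\mathcal H^{-1}=\frac4p\sin^2\frac{\pi m}p$ and $\mathcal F^{-1}\propto e^{-2\pi im^2/4p}$. These are the complex conjugate data of the integer-spin sector of $SU(2)_{p-2}$, as proposed in [5].

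### 2.4 Three-sphere free energy

The round-sphere partition function is $Z_{S^3}=\sum_j\mathcal F_j/\mathcal H_j$, with $\mathcal H$ taken at the integer R-charge $R_0$. Mixing with $A$ is implemented by setting $\log\xi=\pm2\pi i\nu$ [19].

**The value.** Let $\zeta=e^{2\pi i/p}$, with exponents read modulo $p$. We extend the sum to all $j$ modulo $p$ and complete the square. The quadratic Gauss sum has modulus $\sqrt p$, so
$$|Z_{S^3}(0)|=\frac1{\sqrt p}\Big|\zeta^{q(1-\bar q)^2/4}-\zeta^{q(1+\bar q)^2/4}\Big|=\frac2{\sqrt p}\sin\frac\pi p.$$
This does not depend on $q$, in agreement with [4].

**Stationarity.** At $\xi\neq1$ the fibering operator acquires the factor $\xi^{\mathbf n'\cdot x}$. By (2.15), its logarithmic differential on a vacuum is then $\log\xi\;d(\mathbf n'\cdot x)$, which vanishes at $\nu=0$. It suffices to show that $d\log\mathcal H_j/d\log\kappa$ at $\kappa=1$ is real and independent of $j$. For then $\partial_\nu\log Z_{S^3}$ is imaginary.

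Let $\psi$ be the normalized eigenvector of $\mathsf h$ on the branch through $\theta=\theta_j$. As for any Jacobi matrix, $\psi(m)\doteq\chi_{m-1}(E)\psi(1)$ and $\psi(1)\psi(p-1)\doteq1/\chi_{p-1}'(E)$. The palindromic symmetry gives $\psi(p-1)=-\psi(1)$. So (2.14) at $\nu=0$ reads
$$\mathcal H^{-1}\doteq2\,\psi(1)\,\psi(\bar q).$$

At $\kappa=1$, the eigenvectors that are odd under reflection are $\psi_\theta(n)=\sqrt{2/p}\,\sin n\theta$, with $\theta\in\frac{2\pi}p\mathbb Z$. Let a dot denote $-d/d\log\kappa$. We write $\delta_n=\frac qp+\{\frac{nq}p\}-\{\frac{(n+1)q}p\}$, sum by parts, and use
$$\sum_{n=1}^{p-1}\Big\{\frac{nq}p\Big\}\sin n\varphi=-\frac12\cot\frac{\bar q\varphi}2,\qquad \varphi\in\tfrac{2\pi}p\mathbb Z\setminus2\pi\mathbb Z.$$
For $\theta'\neq\pm\theta$ this gives
$$\langle\psi_{\theta'},\dot{\mathsf h}\,\psi_\theta\rangle=-\frac1p\Big[(\sin\theta+\sin\theta')\cot\frac{\bar q(\theta+\theta')}2-(\theta'\to-\theta')\Big].$$
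By first-order perturbation theory,
$$\frac{\dot\psi(1)}{\psi(1)}+\frac{\dot\psi(\bar q)}{\psi(\bar q)}=\frac1{2p}\sum_{\theta'\ne\pm\theta}\cot\frac{\theta-\theta'}2\cot\frac{\bar q(\theta+\theta')}2\Big[\frac{\sin\theta'-\sin\theta}{\sin\theta}+\frac{\sin\bar q\theta'+\sin\bar q\theta}{\sin\bar q\theta}\Big],$$
where $\theta'$ runs over $\frac{2\pi}p\mathbb Z$ modulo $2\pi$. We have added $-1$ and $+1$ inside the bracket so that each numerator cancels one pole:
$$(\sin\theta'-\sin\theta)\cot\tfrac{\theta-\theta'}2=-\cos\theta-\cos\theta',\qquad (\sin\bar q\theta'+\sin\bar q\theta)\cot\tfrac{\bar q(\theta+\theta')}2=\cos\bar q\theta+\cos\bar q\theta'.$$
Now use $\sum_{n=1}^{p-1}\cot\frac{\pi n}p\sin\frac{2\pi qn}p=p-2q$. The two parts of the sum are
$$2q-p+2\cot\theta\cot\bar q\theta\qquad\text{and}\qquad p-2\bar q-2\cot\theta\cot\bar q\theta.$$
The logarithmic derivative is therefore $(q-\bar q)/p$ in every vacuum. This proves part 4.

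### 2.5 Self-mirror theories

By section 2.1, the mirror of $T[p,q]$ is $T[p,\bar q]$ and its parity conjugate is $T[p,p-q]$. This proves that both conditions in part 5 are sufficient.

Conversely, suppose that $T[p,q]$ and $T[p,q']$ are equivalent, with $R_0$ and $A$ identified. Their A-twisted partition functions $\sum_j\mathcal H_j^{g-1}\mathcal F_j^d$ then agree for all $g$ and $d$, up to counterterms. So their sets of pairs $(\mathcal H_j,\mathcal F_j)$ agree up to overall phases. By (1.2), $|\mathcal H_j|$ determines $j$ modulo $p$ up to sign. Therefore
$$\mathcal F_3/\mathcal F_1=\zeta^{-8\bar q}$$
is an invariant, and $q'=q$ because $p$ is odd. This proves part 5.

The conjecture of [5] states that the self-mirror cases are exactly those with $q^2\equiv-1$. If "self-mirror" means mirror to the parity conjugate, as in [11], part 5 proves this criterion.

The test used in [5], however, is the symmetry $\mathcal I(\eta)=\mathcal I(\eta^{-1})$. Since $J$ is symmetric, parity does not change the index. That symmetry therefore holds to all orders whenever $q^2\equiv1$ or $q^2\equiv-1$. The congruence $q^2\equiv1$ has solutions $q\not\equiv\pm1$ whenever $p$ is not a prime power. These theories are self-mirror with no parity conjugation, and their lens spaces are not amphichiral. With the literal meaning of self-mirror, the "only if" part of the conjecture thus fails. The smallest example is given in appendix B.

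## A Nondegeneracy at generic mass

Suppose that $c_s$, with $s=v_i$ and $i\le N$, vanishes on a component $\mathcal C$ of the curve (2.13). We show that $q\equiv\pm1$.

The polynomial $\chi_{p-1}$ is monic, and its constant term is a power of $\kappa$ up to sign. So $\mathcal C$ covers the $\kappa$-line $\mathbb C^*$, and contains a point with $\kappa=1$ and $\theta\in\frac\pi p\mathbb Z\setminus\pi\mathbb Z$. The denominator of $s$ therefore shares a factor with $p$. Hence $s$ is a Farey neighbor of neither $q/p$ nor $\infty$.

**Traces.** For any slope $t$, let $T_t$ be the trace of the corresponding primitive word in $U_0,V_0$, viewed as a function on $\mathcal C$. The traces at the ends of a Farey edge have product equal to the sum of the traces at the two opposite vertices. No $T_t$ vanishes identically, since at the point above $T_{n/m}=2\cos m\theta$ and $p$ is odd.

Call $t$ *special* if $T_t=\pm(\kappa+\kappa^{-1})$. The slope $\infty$ is special, because $U_0^{-1}V_0=\mathrm{diag}(\kappa,\kappa^{-1})$.

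If $c_t=0$, let $X$ be the matrix of $t$ and $Y$ its partner in a standard pair. Then $X\mathbf e=\lambda\mathbf e$. By (2.10), $Y\mathbf e$ is an eigenvector of $X$ with eigenvalue $\xi^{\pm1}\lambda$. So $\lambda=\pm\kappa^{\pm1}$ and $\mathrm{tr}\,X^kY=\lambda^{-k}\,\mathrm{tr}\,Y$. Thus $s$ and $q/p$ are special, and the traces of the successive neighbors of $s$ form a geometric progression.

**Growth.** Fix a place $|\cdot|$ of the function field of $\mathcal C$, and let $M=\max(|\kappa|,|\kappa|^{-1})$. We use a non-archimedean form of an argument of Bowditch [23].

> (G) Let $\{t,t',t''\}$ be a Farey triangle with $|T_{t'}|,|T_{t''}|>1$ and $|T_{t'}T_{t''}|>\max(M,|T_t|)$. Then no slope strictly between $t'$ and $t''$, on the side away from $t$, is special.

Indeed, by induction each new trace has absolute value equal to the product of those of its parents, and this exceeds $M$.

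Let $o=o_{i+1}$. The Farey edge $\{s,o\}$ separates $\infty$ from $q/p$. So these two slopes lie in intervals cut out by the neighbors of $s$, on opposite sides of $o$. By (G) with $t=s$, each of the two intervals has an endpoint with $|T|\le1$. Absolute values are monotone along a geometric progression, so $|T_o|\le1$. This holds at every place, and $T_o$ is a nonzero constant.

**Neighbors of $o$.** Define constants by $B_0=0$, $B_1=1$ and $B_{k+1}+B_{k-1}=T_oB_k$. The successive neighbors of $o$ have traces
$$\lambda B_{k+1}-\lambda^{-1}B_{k-1},$$
with $k=0$ corresponding to $s$. Suppose that a special slope lies strictly between the neighbors $k$ and $k+1$. Applying (G) at a pole and at a zero of $\lambda$ gives $B_{k+1}B_{k+2}=0=B_{k-1}B_k$. Since $T_o\ne0$, this forces $B_{k-1}=B_{k+2}=0$ and $T_o=\pm1$.

The other common neighbor $o'$ of these two slopes then has trace $-2T_o$. Its own neighbors have traces $\pm(n\lambda+(1-n)\lambda^{-1})$ for $n\in\mathbb Z$, where $n=0,1$ are the two slopes we started from. None of these is special. Every other consecutive pair satisfies (G) at a pole or a zero of $\lambda$. So the interval contains no special slope, a contradiction.

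Every special slope is therefore a neighbor of $o$. Applied to $\infty$ and $q/p$, this says that $o$ is an integer and $q\equiv\pm1$.

## B The self-mirror theory $T[15,4]$

This is $(n,k)=(6,2)$ in the notation of [5]. The word is $LLRLL$. Denote the weights on the easy edges $\frac12,\frac13,\frac27$ by $w_2,w_3,w_7$. The four triples $(d_i,d_i',d_i'')$ are
$$(w_-+w_3,2w_-,2w_2),\quad(w_2+w_+,2w_-,2w_3),\quad(w_-+w_7,2w_+,2w_3),\quad(w_3+w_+,2w_+,2w_7).$$
To display the symmetry, use the first polarization in (2.1) for $\Delta_2,\Delta_3$ and the second for $\Delta_1,\Delta_4$. With $w_3=0$ we get $\mathfrak m=(w_-,\,w_2+w_+,\,w_7+w_-,\,w_+)$, which is again unimodular. Then (2.2) gives
$$K=\begin{pmatrix}-1&2&0&-2\\2&0&0&0\\0&0&0&2\\-2&0&2&-1\end{pmatrix},\qquad \begin{aligned}W&=\phi_1^2V_{(0,-1,0,0)}+\phi_4^2V_{(0,0,-1,0)}+V_{(1,2,2,1)},\\ A&=\mathfrak m_4-\mathfrak m_1.\end{aligned}$$
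The exchange $1\leftrightarrow4$, $2\leftrightarrow3$ preserves $K$ and $W$ and reverses $A$. Mirror symmetry is thus a symmetry of the Lagrangian, although $4^2\not\equiv-1\pmod{15}$.
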